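\documentclass[aps,pra,12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\moment}[1]{\left\langle #1 \right\rangle}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\ketbra}[2]{\left| #1 \middle\rangle \middle\langle #2 \right|}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\begin{document}

\title{Can the Undeformed Born Rule Ever Violate a Bell Inequality?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
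  In the SIC representation of a $d$-dimensional system, the Born rule
  is the Law of Total Probability deformed by a factor $d+1$. We prove
  that without this deformation no Bell inequality is ever violated,
  whatever the state, the measurements, the local dimensions or the
  number of parties. The reason is that every state of purity at most
  $1/(d-1)$ is Bell-local, even after local filtering. For many parties,
  this enlarges the known ball of local states by an exponential
  factor. For qubits, it determines the greatest possible robustness of
  a Bell violation against white noise to within a factor of eight.
\end{abstract}

\maketitle

\begin{flushright}
\dots what is proved by impossibility proofs is lack of imagination.

--- J.\ S.\ Bell
\end{flushright}

\section{Introduction}

Where in the quantum formalism do Bell violations come from? One way to
make the question precise is to write the Born rule in terms of
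probabilities alone, using a symmetric informationally complete
measurement, or SIC, as a reference~\cite{Renes:2004, Fuchs:2013}. The
resulting formula, called the \emph{urgleichung,} is the Law of Total
Probability with one alteration: The reference probabilities are
stretched away from the uniform distribution by a factor $d+1$, where
$d$ is the dimension of the Hilbert space.
Stacey~\cite{Stacey:2018} related this factor to Mermin's three-qubit
inequality~\cite{Mermin:1990}. For the GHZ state and the Hoggar SIC, he
found that the unstretched rule assigns Mermin's expression the value
$4/9$, well under the classical bound of 2, while the factor $d+1 = 9$
restores the quantum value 4.

That calculation concerns one inequality on one system. We will show
that its conclusion holds for every state, every Bell inequality, every
choice of local measurements, and any number of parties of any finite
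dimensions. We will also show that the number $d+1$ has the right
size. For any number of qubits, \emph{the strongest Bell violation
survives a shrinking of the state by a factor between $(d-1)$ and
$(d+8)/8$ at the worst-case threshold.} More exactly, the visibility
$v_*$ below which white noise makes all $n$-qubit states local obeys
\begin{equation}
  \frac{1}{d-1} \leq v_* \leq \frac{8}{d+8},
  \qquad d = 2^n,\quad n \geq 3.
  \label{eq:window}
\end{equation}
The upper bound is due to Laskowski, V\'ertesi and
Wie\'sniak~\cite{Laskowski:2015}, who conjectured, on the strength of
two-setting numerics, that their example is the most robust one. The
lower bound is the new part. It follows from a statement that does not
mention SICs at all: \emph{Every state $\rho$ with $\tr\rho^2 \leq
1/(d-1)$ is Bell-local.}

For two parties, this statement is known, because Gurvits and Barnum
proved that such states are separable~\cite{Gurvits:2002}, and in that
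case better local models are available too~\cite{Almeida:2007}. For many
parties, separability falls short. The states in question form a ball of
Hilbert--Schmidt radius about $2^{-n}$ for $n$ qubits, whereas the
largest fully separable ball has radius of order
$6^{-n/2}$~\cite{Gurvits:2005, Aubrun:2006}, and never more than
$2\cdot 6^{-n/2}$~\cite{Hildebrand:2007}. For $n$ systems of dimension
$D$, the separable ball of Ref.~\cite{Gurvits:2005} guarantees locality
up to a visibility of order $[D(2D-1)]^{-n/2}$. Loubenets obtained
multipartite locality bounds by a dilation
method~\cite{Loubenets:2016}; for the qudit GHZ state, her visibility is
$1/[1+2D^{n-1}(D-1)^{n-1}]$. We obtain $1/(D^n-1)$ for all states at
once, and for each fixed $D$ this is optimal up to a constant factor. To
our knowledge, no earlier guarantee for arbitrary states had the correct
exponential rate.

We begin by stating the inequality from which everything else follows,
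and by translating it into the language of the urgleichung. The proof
then takes three steps: a reduction from many parties to one, an estimate
for a single qubit, and a passage from qubits to arbitrary dimension.
After that, we check that the result is nearly sharp, and that the
statistics it declares local can nevertheless come from entangled
states.

\section{Bell Inequalities and Their Operators}
\label{sec:bell}

Let $n \geq 2$ parties hold systems of dimensions $d_1,\ldots,d_n \geq
2$, and put $d = d_1\cdots d_n$. Party $k$ chooses a setting $x_k$ and
obtains an outcome $a_k$, both from finite sets of any size. A table of
probabilities $P(\vec a|\vec x)$ is \emph{local} if it is a mixture of
deterministic assignments $x_k \mapsto a_k(x_k)$. The local tables form
a polytope, so a table is local exactly when it obeys every Bell
inequality. Using normalization to absorb the classical bound, we can
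write any such inequality as
\begin{equation}
  \sum_{\vec a,\vec x} \beta(\vec a|\vec x)\, P(\vec a|\vec x) \geq 0,
\end{equation}
where the real coefficients satisfy
\begin{equation}
  \sum_{\vec x} \beta\big(a_1(x_1),\ldots,a_n(x_n)\,\big|\,\vec x\big)
  \geq 0
  \quad\hbox{for all deterministic assignments.}
  \label{eq:valid}
\end{equation}
A state is \emph{Bell-local} if every table obtained from it by local
POVMs is local.

It will help to allow slightly more than POVMs. By a \emph{measurement
family,} we mean a collection of positive semidefinite operators
$M_{a|x}$ for which $\sum_a M_{a|x}$ does not depend on $x$. The sum
need not be the identity. If $\{M_{a|x}\}$ is a measurement family, so
is $\{F^\dagger M_{a|x}F\}$ for any matrix $F$, square or not. This
covers the situation where a party applies a filter before choosing a
setting, a procedure that can expose violations which a plain Bell test
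misses~\cite{Popescu:1995}. Given coefficients obeying
(\ref{eq:valid}) and one measurement family per party, we call
\begin{equation}
  W = \sum_{\vec a,\vec x} \beta(\vec a|\vec x)\,
  M^{(1)}_{a_1|x_1} \otimes \cdots \otimes M^{(n)}_{a_n|x_n}
\end{equation}
a \emph{Bell operator.} A violation is a state with $\tr(\rho W) < 0$.
Our main result is the following.
\begin{quote}
  \textbf{Theorem.} Every Bell operator satisfies
  \begin{equation}
    \sqrt{\tr W^2} \leq \tr W.
    \label{eq:main}
  \end{equation}
\end{quote}
Positive semidefinite operators obey (\ref{eq:main}) trivially. The
point is that Bell operators obey it too, negative eigenvalues and all,
with no loss as parties are added. Equality holds when $W$ is the
projector onto a pure product state.

Before proving the theorem, let us see what it buys. Suppose that
$\tr\rho^2 \leq 1/(d-1)$, and write $\rho^\circ$ and $W^\circ$ for the
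traceless parts of $\rho$ and $W$. Then
\begin{equation}
  \tr(\rho^\circ)^2 \leq \frac{1}{d(d-1)},
  \qquad
  \tr(W^\circ)^2 \leq \frac{d-1}{d}\,(\tr W)^2,
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}
  \tr(\rho W) = \frac{\tr W}{d} + \tr(\rho^\circ W^\circ) \geq 0.
\end{equation}
So, \emph{every state of purity at most $1/(d-1)$ is Bell-local, and it
remains so after any local filtering.} These states make up the largest
ball around $I/d$ that fits inside quantum state space.

In particular, for any state $\rho$, the noisy state
\begin{equation}
  \rho_v = v\rho + (1-v)\frac{I}{d}
  \label{eq:noisy}
\end{equation}
has $\tr(\rho_v^\circ)^2 \leq v^2(d-1)/d$, and so it is Bell-local
whenever $0 \leq v \leq 1/(d-1)$. Defining $v_*$ as the supremum of the
visibilities at which $\rho_v$ is Bell-local for all $\rho$, we have
\begin{equation}
  v_* \geq \frac{1}{d-1}.
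  \label{eq:lower}
\end{equation}

\section{Stretching the Law of Total Probability}

A SIC is a set of $d^2$ rank-1 projectors with $\tr(\Pi_i\Pi_j) =
1/(d+1)$ for $i \neq j$. Alice uses it as a reference measurement on the
whole $n$-party system, with effects $H_i = \Pi_i/d$ and probabilities
$p(H_i) = \tr(\rho H_i)$. The two standard identities we need
are\footnote{Our conclusions do not depend on SICs existing in every
  dimension. Any weighted 2-design $\{w_i,\Pi_i\}$ can serve instead,
  with $H_i = d\,w_i\Pi_i$ and with $1/d^2$ replaced by $w_i$ in
  Eq.~(\ref{eq:stretched})~\cite{Scott:2006}. Finite weighted 2-designs
  always exist, by Carath\'eodory's theorem applied to the Haar average
  of $\Pi\otimes\Pi$.}
\begin{equation}
  \sum_i \Pi_i = d\,I,
  \qquad
  \sum_i p(H_i)\,\Pi_i = \frac{I+\rho}{d+1}.
  \label{eq:design}
\end{equation}
For any other effect $E$, set $p(E|H_i) = \tr(E\Pi_i)$. Now, give Alice
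an adjustable stretch factor $\gamma$, and let her compute
\begin{equation}
  q_\gamma(E) = \sum_i
  \left[\gamma\, p(H_i) - \frac{\gamma-1}{d^2}\right] p(E|H_i).
  \label{eq:stretched}
\end{equation}
At $\gamma = 1$, this is the Law of Total Probability. At $\gamma = d+1$,
it is the urgleichung. Substituting (\ref{eq:design}), we find that in
general
\begin{equation}
  q_\gamma(E) = \tr(\rho_v E),
  \qquad v = \frac{\gamma}{d+1}.
\end{equation}
Therefore, by (\ref{eq:lower}), Alice's predictions satisfy every Bell
inequality so long as
\begin{equation}
  0 \leq \gamma \leq \frac{d+1}{d-1}.
  \label{eq:gamma-local}
\end{equation}
This range includes $\gamma = 1$, so the answer to our title question is
\emph{no.}

The same bound limits the size of a violation. Take any Bell inequality
in its customary form $\moment{B} \leq B_{\rm cl}$, and let $B_0 = \tr
B/d$ be its value on white noise. Since $\rho_v$ obeys the inequality at
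$v = 1/(d-1)$, every state satisfies
\begin{equation}
  \tr(\rho B) - B_0 \leq (d-1)\,(B_{\rm cl} - B_0).
\end{equation}

It is worth noting why a new argument is needed. Stacey observed that
each of the Hoggar SIC states obeys Mermin's inequality, so that any
mixture of them does as well~\cite{Stacey:2018}. This reasoning cannot
extend to all inequalities. By the 2-design property, the marginal of
party 1 has average purity $(d_1 + d/d_1)/(d+1) < 1$ over the states of
a SIC. Some SIC state is therefore entangled, and every entangled pure
state violates some Bell inequality~\cite{Yu:2012}. What keeps
$q_1$ local is that the weights $p(H_i)$ come from a quantum state.

\section{One Party at a Time}
\label{sec:induction}

Inequality (\ref{eq:main}) says that the pair $(\tr W, W)$ lies in a
light cone. This suggests an induction in which all of the parties but
one are replaced by a cone, which is the strategy that Gurvits and
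Barnum used for separability~\cite{Gurvits:2003, Gurvits:2005}. In their
setting, a constant factor is lost with each party. We will lose
nothing, because a party in a Bell test has more classical strategies
available than a party holding a separable state.

Write vectors in $\bbR^{1+m}$ as $V = (t,v)$, with time part $t \in
\bbR$ and space part $v \in \bbR^m$, and define
\begin{equation}
  \cone = \{(t,v) : t \geq \|v\|\},
  \qquad
  V\bullet V' = tt' - v\cdot v'.
\end{equation}
Call a finite collection $\{V_{a|x}\}$ \emph{admissible} if $\sum_x
V_{a(x)|x} \in \cone$ for every assignment $x \mapsto a(x)$. An
admissible collection has the following mixing property:
\begin{equation}
  s_{a|x} \geq 0 \ \hbox{ and } \
  \sum_a s_{a|x} \ \hbox{independent of } x
  \quad\Longrightarrow\quad
  \sum_{a,x} s_{a|x} V_{a|x} \in \cone.
  \label{eq:mixing}
\end{equation}
Indeed, unless all the weights vanish, we can rescale them to be
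probabilities, draw each $a(x)$ independently, and use the convexity of
$\cone$.

Given also a measurement family $\{M_{a|x}\}$ on $\bbC^D$, we form the
Hermitian matrices
\begin{equation}
  T_j = \sum_{a,x} (V_{a|x})_j\, M_{a|x},
  \qquad j = 0,1,\ldots,m,
  \label{eq:tuple}
\end{equation}
and collect them into a tuple $\bT = (T_0,\ldots,T_m)$. The next two
sections prove a statement about one party alone.
\begin{quote}
  \textbf{One-party bound.} For any admissible collection and any
  measurement family, the tuple (\ref{eq:tuple}) satisfies
  \begin{equation}
    \Big(\sum_{j=1}^m \tr T_j^2\Big)^{1/2} \leq \tr T_0.
    \label{eq:one-party}
  \end{equation}
\end{quote}

Granting this, we prove the theorem by induction on the number of
parties. With no parties at all, $W$ is a nonnegative number, and
(\ref{eq:main}) is an equality. With $n$ parties, single out the first
and write
\begin{equation}
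  W = \sum_{a,x} M^{(1)}_{a|x} \otimes W_{a|x}.
\end{equation}
For any assignment $a(x)$, the operator $\sum_x W_{a(x)|x}$ is a Bell
operator for the other $n-1$ parties, since fixing the first party's
assignment in (\ref{eq:valid}) leaves a condition of the same form.
Choose an orthonormal basis $G_1,\ldots,G_m$ of the Hermitian operators
on those parties, and put
\begin{equation}
  V_{a|x} = \big(\tr W_{a|x},\ \tr(G_1W_{a|x}),\ \ldots,\
  \tr(G_mW_{a|x})\big).
\end{equation}
The inductive hypothesis says exactly that this collection is
admissible. Moreover, $W = \sum_{j\geq1} T_j\otimes G_j$, so that $\tr
W^2 = \sum_{j\geq1}\tr T_j^2$, while $\tr W = \tr T_0$. Thus,
(\ref{eq:one-party}) is (\ref{eq:main}) for $n$ parties.

\section{A Qubit and a Light Cone}
\label{sec:qubit}

For any tuple of Hermitian matrices, define two quadratic forms,
\begin{equation}
  \fS(\bT) = (\tr T_0)^2 - \sum_{j=1}^m (\tr T_j)^2,
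  \qquad
  \fQ(\bT) = \tr T_0^2 - \sum_{j=1}^m \tr T_j^2.
\end{equation}
In this section, we prove that if $\bK$ is a tuple of the form
(\ref{eq:tuple}) built from a measurement family on $\bbC^2$, then
\begin{equation}
  \fS(\bK) + 4\,\fQ(\bK) \geq 0.
  \label{eq:qubit}
\end{equation}
The method is to construct a supply of classical strategies and feed them
to (\ref{eq:mixing}). Hidden variables on the Bloch sphere go back to
Werner~\cite{Werner:1989}, and models that handle all qubit POVMs
optimally were found by Renner~\cite{Renner:2024} and by Zhang and
Chitambar~\cite{Zhang:2024}. From Renner we borrow the idea of rounding
the hidden variable in a frame adapted to each measurement. We cannot
simply quote those models, because our operators need not sum to a
multiple of the identity, and the next section depends on that freedom.
The use of Bessel's inequality below is patterned on the usual proof of
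the little Grothendieck inequality~\cite{Pisier:2012}.

If all the $M_{a|x}$ vanish, there is nothing to prove. Otherwise,
rescale them so that $\sum_a \tr M_{a|x} = 1$. Split each one into
rank-1 pieces, giving each piece a copy of $V_{a|x}$; this changes
neither $\bK$ nor admissibility. Then
\begin{equation}
  M_{a|x} = \pi_{a|x}\,\frac{I + b_{a|x}\cdot\sigma}{2},
  \qquad \sum_a \pi_{a|x} = 1,
  \qquad \sum_a \pi_{a|x}\, b_{a|x} = \omega,
\end{equation}
where the $\pi_{a|x}$ are nonnegative, the $b_{a|x}$ are unit vectors,
and $\omega$ is the same for all $x$, with $|\omega| \leq 1$. Define
\begin{equation}
  V_0 = \sum_{a,x} \pi_{a|x} V_{a|x},
  \qquad
  V_k = \sum_{a,x} \pi_{a|x}\,(b_{a|x})_k\, V_{a|x}
  \quad (k = 1,2,3).
\end{equation}
We have $\fS(\bK) = V_0\bullet V_0$ and $2\fQ(\bK) = V_0\bullet V_0 +
\sum_{k=1}^3 V_k\bullet V_k$, so our goal (\ref{eq:qubit}) reads
\begin{equation}
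  -\sum_{k=1}^3 V_k\bullet V_k \leq \frac{3}{2}\, V_0\bullet V_0.
  \label{eq:qubit2}
\end{equation}
By (\ref{eq:mixing}), $V_0 \in \cone$. Adding $(\epsilon,0)$ to every
$V_{a|x}$ preserves admissibility and moves $V_0$ into the interior of
$\cone$, so by continuity we may assume that it lies there. Both
admissibility and (\ref{eq:qubit2}) are unaffected by Lorentz boosts and
by positive rescaling of all the $V_{a|x}$. We may therefore work in the
rest frame, where
\begin{equation}
  V_0 = (1,0), \qquad V_k = (r_k, v_k).
\end{equation}

Now for the hidden variable. Let $\lambda$ be uniform on the unit sphere
in $\bbR^3$, and put $g = \sqrt{3}\,\lambda$, so that $\bbE\, gg^{\rm T} =
I$. For each setting, the covariance matrix
\begin{equation}
  C_x = \sum_a \pi_{a|x}\,(b_{a|x}-\omega)(b_{a|x}-\omega)^{\rm T}
\end{equation}
has trace $1-|\omega|^2$. Let $e_{x,1}, e_{x,2}, e_{x,3}$ be an
orthonormal eigenbasis of $C_x$. We round $\lambda$ in this basis:
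\begin{equation}
  \xi_x = \sum_{k=1}^3 f(e_{x,k}\cdot\lambda)\, e_{x,k},
  \qquad
  f(t) = L\,\max\{-1,\min\{3t,1\}\},
  \qquad L = \frac{9\sqrt{3}}{13}.
\end{equation}
Each coordinate of $\lambda$ is uniform on $[-1,1]$, and
\begin{equation}
  \int_0^1 t f(t)\,dt = \frac{13L}{27} = \frac{1}{\sqrt3},
  \qquad
  \int_0^1 f(t)^2\,dt = \frac{7L^2}{9} = 1+\eta,
  \qquad \eta = \frac{20}{169}.
\end{equation}
Since $f$ is odd and the distribution of $\lambda$ is unchanged by
flipping the sign of any one coordinate, $\bbE\,\xi_x g^{\rm T} = I$ and
$\bbE\,\xi_x\xi_x^{\rm T} = (1+\eta)I$. The rounding error $\zeta_x =
\xi_x - g$ thus satisfies
\begin{equation}
  \bbE\,\zeta_x g^{\rm T} = 0,
  \qquad
  \bbE\,\zeta_x\zeta_x^{\rm T} = \eta I.
  \label{eq:error}
\end{equation}
Next, define
\begin{align}
  h_{a|x} &= \omega\cdot g + (b_{a|x}-\omega)\cdot\xi_x
  = b_{a|x}\cdot g + (b_{a|x}-\omega)\cdot\zeta_x, \label{eq:h}\\
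  \phi_x &= L^2(1-|\omega|^2) - \xi_x^{\rm T}C_x\xi_x.
\end{align}
Because $C_x$ is diagonal in the rounding basis and $|f| \leq L$, we have
$\phi_x \geq 0$. For any real $\mu$, the weights
\begin{equation}
  s_{a|x} = \pi_{a|x}\left[(\mu + h_{a|x})^2 + \phi_x\right]
\end{equation}
are nonnegative. By the first expression in (\ref{eq:h}), their sum is
\begin{equation}
  \sum_a s_{a|x} = (\mu+\omega\cdot g)^2 + L^2(1-|\omega|^2),
\end{equation}
which does not depend on $x$. So, (\ref{eq:mixing}) tells us that for
every $\lambda$ and every $\mu$,
\begin{equation}
  \mu^2 V_0 + 2\mu\, U + Z \in \cone,
  \label{eq:parabola}
\end{equation}
where
\begin{equation}
  U = \sum_{a,x} \pi_{a|x}\,h_{a|x}V_{a|x},
  \qquad
  Z = \sum_{a,x} \pi_{a|x}\,(h_{a|x}^2+\phi_x)V_{a|x}.
\end{equation}
Write $U = (\tau,u)$ and $Z = (z_0,z)$. Then (\ref{eq:parabola}) says
that $\|2\mu u + z\| \leq \mu^2 + 2\mu\tau + z_0$. Adding the
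inequalities for $\mu$ and $-\mu$, and using the triangle inequality, we
get $2|\mu|\,\|u\| \leq \mu^2 + z_0$. The choice $\mu = \|u\|$ yields
\begin{equation}
  \|u\|^2 \leq z_0 \quad\hbox{for every }\lambda.
  \label{eq:pointwise}
\end{equation}

It remains to average over $\lambda$. From (\ref{eq:error}) and the
second expression in (\ref{eq:h}), $\bbE\,g_k h_{a|x} = (b_{a|x})_k$,
and hence $\bbE\,g_k u = v_k$. The three functions $g_k$ are
orthonormal, so Bessel's inequality gives
\begin{equation}
  \sum_{k=1}^3 \|v_k\|^2 \leq \bbE\,\|u\|^2 \leq \bbE\, z_0.
\end{equation}
On the other side,
\begin{equation}
  \bbE\,h_{a|x}^2 = 1 + \eta\,(1+|\omega|^2 - 2\,\omega\cdot b_{a|x}),
  \qquad
  \bbE\,\phi_x = (L^2-1-\eta)(1-|\omega|^2).
\end{equation}
These are affine in $b_{a|x}$, with coefficients independent of $x$.
With $r = (r_1,r_2,r_3)$, it follows that
\begin{equation}
  \bbE\,z_0 = L^2(1-|\omega|^2) + (1+2\eta)|\omega|^2
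  - 2\eta\,\omega\cdot r.
\end{equation}
Subtracting $|r|^2$ and completing the square,
\begin{equation}
  -\sum_{k=1}^3 V_k\bullet V_k
  = \sum_{k=1}^3\|v_k\|^2 - |r|^2
  \leq L^2(1-|\omega|^2) + (1+\eta)^2|\omega|^2 - |r+\eta\omega|^2.
\end{equation}
Both $L^2 = 243/169$ and $(1+\eta)^2 = (189/169)^2$ are less than $3/2$.
This proves (\ref{eq:qubit2}), and with it (\ref{eq:qubit}).

\section{From Two Dimensions to Any}
\label{sec:lift}

We now prove the one-party bound in arbitrary dimension $D$. For a matrix
$A$ with $D$ rows, let $A^\dagger\bT A$ denote the tuple with entries
$A^\dagger T_jA$. A tuple of the form (\ref{eq:tuple}) has two
properties:
\begin{enumerate}
\item[(i)] $\psi^\dagger\bT\psi \in \cone$ for every $\psi \in \bbC^D$.
\item[(ii)] $\fS(A^\dagger\bT A) + 4\fQ(A^\dagger\bT A) \geq 0$ for every
  $D\times 2$ matrix $A$.
\end{enumerate}
The first is (\ref{eq:mixing}) with $s_{a|x} = \psi^\dagger
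M_{a|x}\psi$. The second is (\ref{eq:qubit}) for the measurement family
$\{A^\dagger M_{a|x}A\}$. We will show that these two properties imply
(\ref{eq:one-party}), so we can forget where they came from.

The set of all Hermitian tuples obeying (i) and (ii) is closed, and it
is invariant under $\bT \mapsto F^\dagger\bT F$ for every $D\times D$
matrix $F$. By (i), $T_0 \geq 0$ and $-T_0 \leq T_j \leq T_0$. Thus,
$\tr T_0 = 0$ only for the zero tuple, and the tuples with $\tr T_0 = 1$
form a compact set. Let $\kappa$ be the maximum of $\sum_{j\geq1}\tr
T_j^2$ on that set, and from now on let $\bT$ be a maximizer. Our task is
to show that $\kappa \leq 1$.

Work in an eigenbasis of $T_0$, with eigenvalues $t_1 \geq t_2 \geq
\cdots \geq t_D \geq 0$ summing to unity. Let $w_{kl} \in \bbC^m$ be the
vector made from the $(k,l)$ entries of $T_1,\ldots,T_m$. There are two
cases, according to the size of $t_1$.

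\emph{Suppose first that $t_1 \leq 1/3$.} We apply (ii) to a random
matrix $A$ with independent standard complex Gaussian entries. For any
Hermitian $H$, Wick's formula gives
\begin{align}
  \bbE\,(\tr A^\dagger HA)^2 &= 4(\tr H)^2 + 2\tr H^2, \\
  \bbE\,\tr\big[(A^\dagger HA)^2\big] &= 2(\tr H)^2 + 4\tr H^2.
\end{align}
The average of (ii) is therefore $12\,\fS(\bT) + 18\,\fQ(\bT) \geq 0$.
Since $\fS(\bT) \leq 1$ and $\fQ(\bT) = \tr T_0^2 - \kappa$, we obtain
\begin{equation}
  \kappa \leq \frac{2}{3} + \tr T_0^2 \leq \frac{2}{3} + t_1 \leq 1.
\end{equation}

\emph{Suppose instead that $t_1 \geq 1/3$.} Here we use the fact that
$\bT$ is a maximizer. Applying the filter $F =
\mathrm{diag}(\sqrt{y},1,\ldots,1)$, we see that for all $y > 0$,
\begin{equation}
  y^2\|w_{11}\|^2 + 2y\sum_{k>1}\|w_{1k}\|^2 + \sum_{k,l>1}\|w_{kl}\|^2
  \leq \kappa\,\big[1+(y-1)t_1\big]^2,
\end{equation}
with equality at $y = 1$. The two sides must have the same derivative
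there, which means that
\begin{equation}
  \kappa\, t_1 = \|w_{11}\|^2 + \sum_{k>1}\|w_{1k}\|^2.
  \label{eq:row}
\end{equation}
Put $\theta = \|w_{11}\|^2/t_1^2$, which is at most 1 by (i). For $k > 1$
with $t_k > 0$, apply (ii) to the matrix $A$ whose columns are the first
and $k$\textsuperscript{th} basis vectors, divided by $\sqrt{t_1}$ and
$\sqrt{t_k}$ respectively. Then $A^\dagger T_0A$ is the $2\times2$
identity, and (ii) becomes
\begin{equation}
  4 - \left\|\frac{w_{11}}{t_1}+\frac{w_{kk}}{t_k}\right\|^2
  + 4\left(2 - \theta - \frac{\|w_{kk}\|^2}{t_k^2}
  - \frac{2\|w_{1k}\|^2}{t_1t_k}\right) \geq 0.
\end{equation}
Discarding the two nonpositive terms that involve $w_{kk}$ leaves
\begin{equation}
  \|w_{1k}\|^2 \leq \frac{3-\theta}{2}\,t_1t_k.
\end{equation}
This also holds when $t_k = 0$, because then $T_0 \pm T_j \geq 0$ forces
$w_{1k} = 0$. Substituting into (\ref{eq:row}),
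\begin{equation}
  \kappa \leq \theta t_1 + \frac{3-\theta}{2}(1-t_1)
  = 1 - \frac{(1-\theta)(3t_1-1)}{2} \leq 1.
\end{equation}

In both cases, $\kappa \leq 1$. This establishes the one-party bound, and
by Section~\ref{sec:induction}, it completes the proof of the theorem.

\section{Mermin's Inequality Is Nearly the Best}

How far above $1/(d-1)$ must the visibility go before a violation
appears? Following Laskowski \emph{et al.}~\cite{Laskowski:2015}, take
$n \geq 3$ qubits, let three of them be in the GHZ state, and let the
rest be in $\ket{0}$. Three parties test Mermin's inequality, while the
others measure in the computational basis and contribute only when they
all obtain 0. The Bell operator is
\begin{equation}
  W = (2I - XXX + XYY + YXY + YYX) \otimes \ketbra{0}{0}^{\otimes(n-3)}.
\end{equation}
Its trace is 16, and its expectation value in our state is $-2$. So,
$\tr(\rho_vW) = -2v + 16(1-v)/d$, which is negative when $v > 8/(d+8)$.
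Together with (\ref{eq:lower}), this proves (\ref{eq:window}).

In terms of Alice's rule (\ref{eq:stretched}), the critical stretch
$\gamma_* = (d+1)v_*$ at which violations first become possible satisfies
\begin{equation}
  1 < \frac{d+1}{d-1} \leq \gamma_* \leq \frac{8(d+1)}{d+8} < 8.
  \label{eq:gamma-window}
\end{equation}
For any number of qubits, then, some deformation is necessary, and a
factor of eight suffices. The example that Stacey studied, padded with
unentangled qubits, comes within that factor of the most robust violation
that any state and any inequality can provide. We have not determined the
exact constant. It is not given by the upper bound in general, since
already for three qubits, inequalities with more settings do slightly
better than Mermin's~\cite{Vertesi:2011}.

A similar construction works in any local dimensions
(compare~\cite{Almeida:2007, Laskowski:2015}). Let the first two parties
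share a two-qubit Bell state embedded in their spaces, and let them test
the Clauser--Horne inequality~\cite{Clauser:1974} with rank-1 projectors
$A_x$ and $B_y$. The operator
\begin{equation}
  A_1\otimes I + I\otimes B_1 - A_1\otimes B_1 - A_1\otimes B_2
  - A_2\otimes B_1 + A_2\otimes B_2
\end{equation}
has trace $d_1+d_2-2$, and with the usual settings, its expectation value
is $-(\sqrt2-1)/2$. Padding with pure states and rank-1 projectors as
before, we find
\begin{equation}
  \frac{1}{d-1} \leq v_* \leq \frac{c}{d+c},
  \qquad c = 2(\sqrt2+1)(d_1+d_2-2).
\end{equation}
So, $v_*$ is of order $1/d$ whenever two of the parties have bounded
dimension. If filtering is allowed, those two parties can first project
onto their qubit subspaces, which reduces the trace to 2 and the constant
to $c = 4(\sqrt2+1) < 10$. Since our lower bound is immune to filtering,
the threshold for Bell tests with filters lies between $1/(d-1)$ and
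$10/d$ for \emph{every} multipartite system.

\section{Entanglement That No Bell Test Can See}

The Law of Total Probability amounts to using the state $\tilde\rho =
(I+\rho)/(d+1)$ in place of $\rho$. Hildebrand's
construction~\cite{Hildebrand:2007} shows that our ball contains
entangled states, but one might still suspect that the particular states
$\tilde\rho$ are fully separable, which would explain their locality more
cheaply. They need not be. The argument uses a random state and a net, in
the manner of Refs.~\cite{Aubrun:2006, Briet:2013}.

Let $\psi$ be a Haar-random state of $n$ qubits, let $\rho =
\ketbra{\psi}{\psi}$, and consider
\begin{equation}
  O = \sum_{P\in\{X,Y,Z\}^{\otimes n}} \moment{P}_\psi P.
\end{equation}
In a pure product state with Bloch vectors $b_1,\ldots,b_n$, the
expectation value of $O$ is the multilinear form
\begin{equation}
  \Phi(b_1,\ldots,b_n) =
  \moment{(b_1\cdot\sigma)\otimes\cdots\otimes(b_n\cdot\sigma)}_\psi.
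\end{equation}
No fully separable state can exceed the maximum $\Phi_{\max}$ of this
form over unit vectors.

For fixed unit vectors, $(1+\Phi)/2$ follows the beta distribution with
both parameters equal to $d/2$. The odd moments of $\Phi$ vanish, and
\begin{equation}
  \bbE\,\Phi^{2j} = \frac{(2j-1)!!}{(d+1)(d+3)\cdots(d+2j-1)}
  \leq \frac{(2j-1)!!}{(d+1)^j}.
\end{equation}
Thus, $\Phi$ is subgaussian with variance parameter $1/(d+1)$. The unit
sphere has a $1/(2n)$-net of at most $(1+4n)^3$ points. Moving the $n$
arguments onto the net one at a time changes $\Phi$ by at most
$\Phi_{\max}/2$ in all, so $\Phi_{\max}$ is at most twice the maximum
over the net. The standard bound on the expected maximum of finitely many
subgaussian variables then gives
\begin{equation}
  \bbE\,\Phi_{\max} \leq 2\sqrt{\frac{6n\ln(1+4n)}{d+1}}.
\end{equation}
On the other hand, $O$ is traceless, so
\begin{equation}
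  \bbE\,\tr(\tilde\rho\,O)
  = \frac{1}{d+1}\sum_P \bbE\moment{P}_\psi^2 = \frac{3^n}{(d+1)^2}.
\end{equation}
The latter decays like $(3/4)^n$, and the former like
$2^{-n/2}\sqrt{n\ln n}$. Since $3/4 > 1/\sqrt2$, for all sufficiently
large $n$ there is a $\psi$ with $\tr(\tilde\rho\,O) > \Phi_{\max}$.
For such a state, Alice's undeformed predictions are those of a state
that is not fully separable, and yet they obey every Bell inequality.

\section{Bell Inequalities from the Geometry of Probability Space}

Our theorem has a simple expression in the SIC representation. Following
Stacey, write $\moment{W:i} = \tr(W\Pi_i)$. For a SIC,
\begin{equation}
  \sum_i \moment{W:i} = d\tr W,
  \qquad
  \sum_i \moment{W:i}^2 = \frac{d}{d+1}\left[\tr W^2 + (\tr W)^2\right].
\end{equation}
So, for a nonzero Bell operator, the numbers $\moment{W:i}$, scaled to
sum to unity, have squared length at most $2/[d(d+1)]$. This is exactly
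the bound obeyed by the probability vectors of quantum states. Appleby,
Fuchs, Stacey and Zhu built their reconstruction of quantum state space
between two mutually polar balls, the outer one defined by this bound
and the inner one by $\tr\rho^2 \leq 1/(d-1)$~\cite{Appleby:2017}. Those
balls are defined by the urgleichung alone, with no reference to
subsystems. We have found that however the system is divided into
parties, all the normalized Bell operators lie in the outer ball, and
none of the states in the inner ball can violate them.

Two questions remain. The first is the exact value of the critical
stretch for qubits, which (\ref{eq:gamma-window}) confines to the
interval between 1 and 8. The second concerns the hidden variables
themselves. Our proof shows that a local model exists by ruling out every
inequality that could forbid one, and it does not display the model. It
would be good to have an explicit one, written in terms of the reference
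probabilities $p(H_i)$, so that we could watch it fail as the stretch
factor grows.

\end{document}
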